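\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GW}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
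\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Exact sample complexity of the empirical Gromov-Wasserstein distance]{Empirical Gromov-Wasserstein Distances:\\ Critical Dimension, Heavy Tails, and Exact Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic Gromov-Wasserstein (GW) distance between distributions on $\RR^{d_x}$ and $\RR^{d_y}$ is commonly estimated by plugging in empirical measures. With $N$ samples and $d=\min\{d_x,d_y\}$, the known error bound for the squared distance is $N^{-2/\max\{d,4\}}$. It carries an extra factor $\log N$ when $d=4$, and it requires bounded supports or a number of moments that grows with the dimensions. This work determines the worst-case error up to constants, in all dimensions and under a bound on the $r$-th moments, for every $r>4$. The error is of order $N^{-2/d}+\tau_r(N)$, where $\tau_r(N)$ equals $N^{-(1-4/r)}$ for $r<8$, $\sqrt{\log N/N}$ for $r=8$, and $N^{-1/2}$ for $r>8$. In particular, the logarithm in dimension four is unnecessary, and for $d\geq5$ the rate $N^{-2/d}$ holds if and only if $r\geq 4d/(d-2)$. A key step is to show that the empirical measure of any distribution on a cube in $\RR^4$ converges at rate $N^{-1/2}$ in squared 2-Wasserstein distance, which removes the logarithm from this critical case of the Fournier-Guillin bound.
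\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Wasserstein (GW) distance \cite{Mem11,Stu12} compares distributions that live on different spaces by searching for the coupling that best preserves pairwise distances. For $\mu$ on $\RR^{d_x}$ and $\nu$ on $\RR^{d_y}$, its quadratic version is
\begin{equation}\label{eq:GW}
\GW(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\left(\iint\big(\|x-x'\|^2-\|y-y'\|^2\big)^2\,d\pi(x,y)\,d\pi(x',y')\right)^{1/2},
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings. In applications, $\mu$ and $\nu$ are replaced by the empirical measures $\hat\mu_n$ and $\hat\nu_m$ of two independent samples. Write $d=d_x\wedge d_y$ and $N=n\wedge m$. Zhang, Goldfeld, Mroueh, and Sriperumbudur \cite[Theorem 3]{ZGMS24} proved (for $n=m$) that compactly supported distributions satisfy
\begin{equation}\label{eq:old}
\EE\big[\big|\GW(\hat\mu_n,\hat\nu_m)^2-\GW(\mu,\nu)^2\big|\big]\lesssim N^{-\frac{2}{d\vee4}}(\log N)^{\one_{\{d=4\}}},
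\end{equation}
and that the exponent cannot be improved.

Two questions remain about \eqref{eq:old}. The first is whether the logarithm at $d=4$ is real. It comes from a divergent entropy integral for convex functions, and it also appears in the corresponding bounds for optimal transport (OT). The second is what should replace compactness, since $\GW$ is finite as soon as fourth moments are. This work answers both.

\subsection{Contribution}
Our main result, Theorem \ref{thm:GW}, gives matching upper and lower bounds on the left-hand side of \eqref{eq:old}, over the class of distributions with bounded $r$-th moments. It covers all $d_x,d_y$, all $r\in(4,\infty]$, and all sample sizes, including the one-sample problem. For $d=4$ and bounded supports the rate is $N^{-1/2}$, with no logarithm. The compact-support rate $N^{-2/(d\vee4)}$ persists precisely when $r>8$ (for $d\leq4$) or $r\geq 4d/(d-2)$ (for $d\geq5$). Thus, more than eight moments always suffice, whatever the dimensions.

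The proof does not bound the empirical process over all possible dual potentials. Instead, it uses that the relevant potentials are nearly optimal for a population OT problem. After a change of variables, the difference of two such potentials is approximated by a function whose gradient is Lipschitz and is small where the population has mass. Such a function can only oscillate near holes in that mass, and in $\RR^4$ the total contribution of the holes, over all scales, is bounded. The same argument yields $\EE[\sW_2(\hat\rho_n,\rho)^2]\lesssim n^{-1/2}$ for every $\rho$ on a cube in $\RR^4$ (Theorem \ref{thm:W2}). For heavy tails, we show that far from the origin the GW problem is essentially a one-dimensional transport problem between the norms.

\subsection{Literature Review}
The bound \eqref{eq:old} rests on a variational formula from \cite{ZGMS24} that expresses $\GW^2$ through a finite-dimensional family of OT problems. Its dependence on the smaller dimension comes from the lower complexity adaptation principle \cite{HSM24,GH24}. Rates for other GW exponents were obtained in \cite{Pal26,LOW26a}, and for general $(p,q)$ by Leung, Okada, and Wong \cite{LOW26b}. At $p=q=2$, the latter work recovers \eqref{eq:old}, logarithm included.

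The closest results for unbounded supports are those of Kato and Wang \cite{KW25}. For $d\geq4$, they obtain \eqref{eq:old} when $r>4(d+2d_xd_y)/(d-2)$. For $d\leq3$, they obtain $\sqrt{\log N/N}$ when $r>4(d_xd_y+2)$, and leave open whether $\sqrt{\log N}$ can be removed. They also show that heavy tails slow down convergence. Minimax lower bounds appear in \cite{KW25,KW26} and match the upper bounds up to logarithms when $d\geq4$. For the quadratic OT cost, the analogue of \eqref{eq:old} is due to \cite{CRL20}; see also \cite{MNW24,HSM24}. For $\EE[\sW_2(\hat\rho_n,\rho)^2]$ with arbitrary $\rho$ in dimension four, the best bound we are aware of is $n^{-1/2}\log n$ \cite{FG15}.

Several of our tools are borrowed. Besides the variational formula of \cite{ZGMS24}, we follow \cite{KW25} in bounding one side of the error by population potentials on a net of matrices. Decompositions into dyadic shells are standard \cite{DSS13,FG15,SH25}. Matching two samples from an optimal coupling through their midpoints is used for Wasserstein costs in \cite{KW26}. Our change of variables is that of Minty and Moreau \cite{Min62,Mor65}, and Lemma \ref{lem:moreau} is closely related to Carlier's Fenchel-Young inequality with a remainder \cite{Car23}. The stopping time argument in Lemma \ref{lem:dyadic} is in the spirit of corona decompositions \cite{DS93}.

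\subsection{Organization}
Section \ref{sec:background} recalls the facts we use. Section \ref{sec:GW} states and discusses the GW result, and Section \ref{sec:W2} does the same for the Wasserstein distance in $\RR^4$. Both theorems are proven in Section \ref{sec:proofs}. Section \ref{sec:outlook} lists what remains open. Technical lemmas are proven in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_\F$ for the Euclidean and Frobenius norms, $\rho f=\int f\,d\rho$, and $M_r(\rho)=\int\|x\|^r d\rho$. The mean of $\rho$ is $\bar\rho$, its second moment matrix is $\Sigma_\rho=\int xx^\intercal d\rho$, and its support is $\spt(\rho)$. The convex conjugate of $\varphi$ is $\varphi^*$. A function is called \emph{1-smooth} if it is differentiable with a 1-Lipschitz gradient. Sample sizes may be infinite, with the convention $\hat\rho_\infty=\rho$. For a functional $\mathsf F$ of two measures, we abbreviate $\mathsf F=\mathsf F(\mu,\nu)$ and $\hat{\mathsf F}=\mathsf F(\hat\mu_n,\hat\nu_m)$. Unless stated otherwise, the constants $C,c>0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d_x,d_y,r$. Statement numbers in \cite{ZGMS24} refer to the arXiv version.

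\section{Background and Preliminaries}\label{sec:background}

\subsection{Optimal Transport}
For a continuous function $s$ and finite measures $\mu,\nu$ of equal mass, let $\sT_s(\mu,\nu)\coloneqq\sup_{\pi\in\Pi(\mu,\nu)}\int s\,d\pi$. If $\mu,\nu$ are compactly supported probability measures, Kantorovich duality \cite[Theorem 5.10]{Vil09} provides an optimal $\pi$ and continuous potentials $\varphi,\psi$ such that
\begin{equation}\label{eq:dual}
\varphi(x)+\psi(y)\geq s(x,y)\ \text{ on }\spt(\mu)\times\spt(\nu),\qquad\text{with equality on }\spt(\pi).
\end{equation}
We always take $\varphi(x)=\max_{y\in\spt(\nu)}\{s(x,y)-\psi(y)\}$. Then the inequality in \eqref{eq:dual} holds for all $x$, and $\varphi$ is convex whenever $s$ is convex in $x$. For $s(x,y)=\langle x,y\rangle$, the 2-Wasserstein distance is given by $\sW_2^2=M_2(\mu)+M_2(\nu)-2\sT_s$. By \cite[Theorem 1]{FG15}, every distribution $\rho$ on a fixed bounded subset of $\RR^k$ satisfies
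\begin{equation}\label{eq:FG}
\EE\big[\sW_2(\hat\rho_n,\rho)^2\big]\lesssim_k n^{-2/k},\qquad k\geq5.
\end{equation}

\subsection{Gromov-Wasserstein Distance}
Let $\Gamma_\pi=\int xy^\intercal d\pi$ and define
\begin{align*}
\sP(\mu,\nu)&\coloneqq2M_4(\mu)+2M_4(\nu)+2\big(M_2(\mu)-M_2(\nu)\big)^2+4\|\Sigma_\mu\|_\F^2+4\|\Sigma_\nu\|_\F^2,\\
\sK(\mu,\nu)&\coloneqq\sup_{\pi\in\Pi(\mu,\nu)}\left\{\int\|x\|^2\|y\|^2d\pi+2\|\Gamma_\pi\|_\F^2\right\}.
\end{align*}
Expanding the square shows that the double integral in \eqref{eq:GW} equals
\[
\sP-4\int\|x\|^2\|y\|^2d\pi-8\|\Gamma_\pi\|_\F^2-8\int\big(\|x\|^2-\|y\|^2\big)\big(\langle\bar\mu,x\rangle-\langle\bar\nu,y\rangle\big)d\pi .
\]
Consequently,
\begin{equation}\label{eq:decomp}
\big|\GW^2-(\sP-4\sK)\big|\leq8\big(\|\bar\mu\|+\|\bar\nu\|\big)\big(M_3(\mu)+M_3(\nu)\big).
\end{equation}
For $\bA\in\RR^{d_x\times d_y}$, set $s_\bA(x,y)\coloneqq\|x\|^2\|y\|^2+x^\intercal\bA y$ and $\sT_\bA\coloneqq\sT_{s_\bA}$. Since $2\|\Gamma\|_\F^2=\max_\bA\{\langle\bA,\Gamma\rangle-\|\bA\|_\F^2/8\}$, with the maximum at $\bA=4\Gamma$, we have
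\begin{equation}\label{eq:var}
\sK=\max_{\bA}\Big\{\sT_\bA-\tfrac18\|\bA\|_\F^2\Big\},\quad\text{with a maximizer in }\Big\{\|\bA\|_\F\leq4\sqrt{M_2(\mu)M_2(\nu)}\Big\}.
\end{equation}
Up to normalization, this is \cite[Corollary 1]{ZGMS24}. Note also that $|\sT_\bA-\sT_{\bA'}|\leq\|\bA-\bA'\|_\F\sqrt{M_2(\mu)M_2(\nu)}$.

\subsection{Empirical Processes}
Let $\cF$ be a finite class of functions bounded by $B$, and let $G$ be the centered Gaussian process on $L^2(\rho)$ with covariance $\EE[G(f)G(g)]=\rho(fg)$. Then, with a universal constant,
\begin{equation}\label{eq:talagrand}
\EE\Big[\max_{f\in\cF}|(\hat\rho_n-\rho)f|\Big]\lesssim\frac{w(\cF)}{\sqrt n}+\frac{B\log(2|\cF|)}{n},\qquad w(\cF)\coloneqq\EE\Big[\max_{f\in\cF}|G(f)|\Big].
\end{equation}
Indeed, by Bernstein's inequality and generic chaining with two distances \cite[Theorem 2.2.23]{Tal14}, the left-hand side is at most a constant times $\gamma_2(\cF\cup\{0\},L^2)/\sqrt n+\gamma_1(\cF\cup\{0\},L^\infty)/n$. Here $\gamma_1\lesssim B\log(2|\cF|)$ because the class is finite, and $\gamma_2\lesssim w(\cF)$ by the majorizing measure theorem \cite[Theorem 2.4.1]{Tal14}.

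\section{Sample Complexity of the Gromov-Wasserstein Distance}\label{sec:GW}

For $r<\infty$, let $\cM_r$ be the set of pairs of distributions $(\mu,\nu)$ on $\RR^{d_x}$ and $\RR^{d_y}$ with $M_r(\mu)\vee M_r(\nu)\leq1$. Let $\cM_\infty$ be the set of pairs supported in the unit balls. The normalization is harmless, since dilating both measures by $\lambda$ multiplies $\GW^2$ by $\lambda^4$. Define
\[
\tau_r(N)\coloneqq\begin{cases}N^{-(1-4/r)},&4<r<8,\\ \sqrt{\log N/N},&r=8,\\ N^{-1/2},&8<r\leq\infty.\end{cases}
\]

\begin{theorem}[Exact GW sample complexity]\label{thm:GW}
Let $d_x,d_y\geq1$, $d=d_x\wedge d_y$, and $r\in(4,\infty]$. For all $n,m\in\{2,3,\ldots,\infty\}$ with $N=n\wedge m<\infty$, we have
\begin{equation}\label{eq:main}
\sup_{(\mu,\nu)\in\cM_r}\EE\big[\big|\GW(\hat\mu_n,\hat\nu_m)^2-\GW(\mu,\nu)^2\big|\big]\ \asymp_{d_x,d_y,r}\ N^{-2/d}+\tau_r(N).
\end{equation}
Furthermore, every estimator of $\GW(\mu,\nu)^2$ based on the two samples has worst-case expected error over $\cM_r$ at least $c\big(N^{-1/2}+N^{-(1-4/r)}\big)$.
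\end{theorem}

The proof, given in Section \ref{sec:proofGW}, reduces the problem to the functional $\sK$ and then has three main steps.
\begin{enumerate}[leftmargin=*]
\item \underline{Truncation:} The quartic part of $s_\bA$ depends only on the norms, while the part involving $\bA$ is quadratic. Hence $\sK-\sT_0$ is much less sensitive to the tails than $\sK$. This lets us truncate well inside the range of the sample and treat the tails in one dimension.
\item \underline{Upward fluctuations:} We bound $\hat\sK-\sK$ from above by an empirical process indexed by the population potentials for $s_\bA$. These need not depend continuously on $\bA$, and a union bound loses $\sqrt{\log N}$. When $d\leq4$ and $r>8$, we show that their Gaussian width is nevertheless bounded.
\item \underline{Bias:} We bound $\sK-\EE[\hat\sK]$ by lifting both samples to an optimal coupling and matching them there. The cost of the matching is controlled by $\sW_2^2$ between empirical measures in dimension $d$, so \eqref{eq:FG} or Theorem \ref{thm:W2} below applies.
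\end{enumerate}

\begin{remark}[Comparison to earlier rates]
The table compares Theorem \ref{thm:GW} with \cite{ZGMS24,LOW26b} (first row) and \cite{KW25} (other rows). Neither the rates nor the moment conditions in the last column can be improved.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
&Previously&Theorem \ref{thm:GW}\\\hline
$d=4$, bounded&$N^{-1/2}\log N$&$N^{-1/2}$\\
$d\leq3$&$\sqrt{\log N/N}$ if $r>4(d_xd_y+2)$&$N^{-1/2}$ if $r>8$\\
$d=4$&$N^{-1/2}\log N$ if $r>4(d_xd_y+2)$&$N^{-1/2}$ if $r>8$\\
$d\geq5$&$N^{-2/d}$ if $r>\frac{4(d+2d_xd_y)}{d-2}$&$N^{-2/d}$ if $r\geq\frac{4d}{d-2}$
\end{tabular}
\end{center}
For example, when $d_x=d_y=5$, the requirement drops from $r>220/3$ to $r\geq20/3$. The one-sample rate ($m=\infty$) is also governed by $d_x\wedge d_y$. The one-sample rate in \cite[Theorem 3]{ZGMS24} is stated in terms of $d_x$, and its lower bound is proven for $d_x\leq d_y$.
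\end{remark}

\begin{remark}[Minimax optimality]
By Theorem \ref{thm:GW}, the plug-in estimator is minimax optimal up to constants when $d\leq4$ and $r\neq8$, and when $d\geq5$ and $r\leq4d/(d-2)$. There is also a consequence for the unsquared distance. Since $|a-b|\leq|a^2-b^2|^{1/2}\wedge(|a^2-b^2|/b)$ for $a\geq0$ and $b>0$, pairs in $\cM_\infty$ with $d=4$ and $\GW\geq\delta$ satisfy
\[
\EE\big[|\hat\GW-\GW|\big]\lesssim N^{-1/4}\wedge\big(\delta^{-1}N^{-1/2}\big).
\]
This matches the minimax lower bound in \cite[Theorem 3.3]{KW26} and closes the logarithmic gap there at $d=4$.
\end{remark}

\section{The Wasserstein Distance in Dimension Four}\label{sec:W2}

The bias step above requires \eqref{eq:FG} for $k=4$, with no regularity assumption on $\rho$.

\begin{theorem}[Critical dimension]\label{thm:W2}
There is a universal constant $C$ such that $\EE\big[\sW_2(\hat\rho_n,\rho)^2\big]\leq Cn^{-1/2}$ for every distribution $\rho$ on $[0,1)^4$ and every $n\geq1$.
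\end{theorem}

The rate is attained by a uniform distribution on two points. The statement is perhaps unexpected, since in the critical case for $\sW_1$, namely dimension two, a factor $\sqrt{\log n}$ is necessary \cite{AKT84}. The proof is given in Section \ref{sec:proofW2}. It rests on two deterministic lemmas, proven in Appendix \ref{app:A}, which are used again for Theorem \ref{thm:GW}. The first replaces a difference of convex potentials by a 1-smooth function and gains a gradient penalty.

\begin{lemma}[Smooth comparison of potentials]\label{lem:moreau}
For any convex $\varphi_0,\varphi:\RR^k\to\RR$, there is a 1-smooth function $f$ such that, for all $x\in\RR^k$, $p\in\partial\varphi_0(x)$, and $z=x+p$,
\[
\varphi(x)-\varphi_0(x)\geq f(z)+\tfrac12\|\nabla f(z)\|^2,\qquad\varphi^*(p)-\varphi_0^*(p)\geq-f(z)+\tfrac12\|\nabla f(z)\|^2.
\]
\end{lemma}

For the second lemma, let $\cQ_j$ be the partition of $Q_0=[0,1)^4$ into dyadic cubes $Q$ of side $\ell_Q=2^{-j}$. We write $Q'\prec Q$ if $Q'$ is one of the 16 children of $Q$, and $f_Q$ for the average of $f$ over $Q$ with respect to Lebesgue measure. If $f$ is 1-smooth, then
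\begin{equation}\label{eq:fine}
|f(z)-f_Q|\lesssim2^{-J}\big(\|\nabla f(z)\|+2^{-J}\big),\qquad z\in Q\in\cQ_J.
\end{equation}

\begin{lemma}[Summable dyadic increments]\label{lem:dyadic}
For every finite measure $\rho$ on $Q_0$, there are numbers $0\leq b_Q\leq C\ell_Q^2$, indexed by the dyadic cubes and depending only on $\rho$, such that
\begin{equation}\label{eq:summable}
\sum_Qb_Q\sqrt{\rho(Q)}\leq C\sqrt{\rho(Q_0)}
\end{equation}
and the following holds. If $f$ is 1-smooth, $0\leq j<J$, $Q\in\cQ_j$, $\rho(Q)>0$, and $Q'\prec Q$, then
\begin{equation}\label{eq:increment}
|f_{Q'}-f_Q|\leq b_Q+C2^{-j}\big(2^{-J}+2^{(J-j)/2}g_Q\big),\qquad g_Q^2\coloneqq\frac1{\rho(Q)}\int_Q\|\nabla f\|^2d\rho.
\end{equation}
The constant $C$ is universal.
\end{lemma}

The naive choice $b_Q\asymp\ell_Q^2$ would allow each generation to contribute a constant to \eqref{eq:summable}, which is the source of the usual logarithm. By rescaling, Theorem \ref{thm:W2} and Lemma \ref{lem:dyadic} hold on any cube, with constants depending on its side length.

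\begin{remark}[Quadratic OT cost]
Theorem \ref{thm:W2} also removes the logarithm from the bound of \cite{CRL20} in dimension four: for $\mu,\nu$ on the unit ball of $\RR^4$, we have $\EE[|\hat\sW_2^2-\sW_2^2|]\lesssim N^{-1/2}$. To see this, take $s(x,y)=\langle x,y\rangle$ and bounded potentials in \eqref{eq:dual}, and let $\rho$ be the law of $x+y$ under $\pi$. The argument in \eqref{eq:slack}--\eqref{eq:minty} below, with a single cell, gives
\[
0\leq\hat\mu_n\varphi+\hat\nu_m\psi-\hat\sT_s\leq\tfrac14\sW_2(\hat\rho_n,\hat\rho'_m)^2
\]
for two independent empirical measures of $\rho$. The remaining terms are sample means of bounded functions.
\end{remark}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:W2}}\label{sec:proofW2}
Let $\varphi_0=\varphi_0^*=\frac12\|\cdot\|^2$. By duality, there is a convex $\varphi:\RR^4\to\RR$ with
\[
\tfrac12\sW_2(\hat\rho_n,\rho)^2=-\hat\rho_n(\varphi-\varphi_0)-\rho(\varphi^*-\varphi_0^*).
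\]
Apply Lemma \ref{lem:moreau}, in which now $p=x$ and $z=2x$. Replacing the resulting $f$ by $f(2\,\cdot)/4$, which is again 1-smooth, we obtain
\begin{equation}\label{eq:penalized}
\tfrac18\sW_2(\hat\rho_n,\rho)^2\leq(\rho-\hat\rho_n)f-\tfrac12(\rho+\hat\rho_n)\|\nabla f\|^2.
\end{equation}
Choose $J$ with $n^{1/4}\leq2^J<2n^{1/4}$ and let $f_J=\sum_{Q\in\cQ_J}f_Q\one_Q$. By \eqref{eq:fine}, $|f-f_J|\leq\frac14\|\nabla f\|^2+C4^{-J}$ on $Q_0$.

Cubes with $\rho(Q)=0$ almost surely contain no sample point, and we omit them from all sums. Set $\Delta_Q=\sum_{Q'\prec Q}|(\rho-\hat\rho_n)(Q')|$, so that $\EE[\Delta_Q^2]\leq16\rho(Q)/n$. Telescoping, \eqref{eq:increment}, and the Cauchy-Schwarz inequality give
\begin{align*}
(\rho-\hat\rho_n)f_J&=\sum_{j<J}\sum_{Q\in\cQ_j}\sum_{Q'\prec Q}(f_{Q'}-f_Q)(\rho-\hat\rho_n)(Q')\\
&\leq\sum_{j<J}\sum_{Q\in\cQ_j}\big(b_Q+C2^{-j-J}\big)\Delta_Q+C\,\Xi\,\|\nabla f\|_{L^2(\rho)},
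\end{align*}
where $\Xi\coloneqq\sum_{j<J}2^{-j}2^{(J-j)/2}\big(\sum_{Q\in\cQ_j}\Delta_Q^2/\rho(Q)\big)^{1/2}$. The last term is at most $\frac14\|\nabla f\|^2_{L^2(\rho)}+C^2\Xi^2$. All gradient terms are thus absorbed by the penalty in \eqref{eq:penalized}, and
\[
\sW_2(\hat\rho_n,\rho)^2\lesssim4^{-J}+\sum_{j<J}\sum_{Q\in\cQ_j}\big(b_Q+2^{-j-J}\big)\Delta_Q+\Xi^2.
\]
By \eqref{eq:summable} and $\sum_{Q\in\cQ_j}\sqrt{\rho(Q)}\leq4^j$, the double sum has expectation $O(n^{-1/2})$. Since $|\cQ_j|=16^j$, Minkowski's inequality gives
\[
\EE[\Xi^2]^{1/2}\lesssim n^{-1/2}\sum_{j<J}2^{j}2^{(J-j)/2}\lesssim2^Jn^{-1/2}\lesssim n^{-1/4}.
\]
As $4^{-J}\leq n^{-1/2}$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:GW}}\label{sec:proofGW}
The lemmas stated in this subsection are proven in Appendix \ref{app:B}.

\medskip\noindent\textbf{Upper bound.}
By symmetry, assume $d_x=d$. If $d<4$, we embed $\RR^{d_x}$ in $\RR^4$, which does not change $\GW$. So from now on $d_x=d\vee4$, and no relation between $d_x$ and $d_y$ is needed. The classes $\cM_r$ decrease with $r$, and $\tau_8(N)\lesssim N^{-2/d}$ when $d\geq5$. We may therefore assume that
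\begin{equation}\label{eq:standing}
r\leq8,\qquad\text{or}\qquad d_x=4\ \text{ and }\ 8<r<\infty.
\end{equation}
Set $\alpha=2/d_x\leq1/2$ and $\beta=1-4/r$. Since $N^{-1/2}+N^{-\beta}\lesssim\tau_r(N)$, it suffices to prove a bound of order $N^{-\alpha}+\tau_r(N)$.

\medskip\noindent(i) \underline{Decomposition and truncation.}
After translating and rescaling by a factor of at most two, we may assume that $(\mu,\nu)\in\cM_r$ are centered. The next lemma handles the terms that involve only moments or norms.

\begin{lemma}[Moment and radial terms]\label{lem:radial}
If $(\mu,\nu)\in\cM_r$, then $\EE[|\hat\sP-\sP|]+\EE[|\hat\sT_0-\sT_0|]\lesssim\tau_r(N)$. If $\mu,\nu$ are also centered, then $\EE[|\hat\GW^2-(\hat\sP-4\hat\sK)|]\lesssim N^{-1/2}$.
\end{lemma}

Together with \eqref{eq:decomp}, this leaves us to bound $\EE[|\hat\sK-\sK|]$, for which centering plays no role. Let $\mu^L,\nu^L$ be the images of $\mu,\nu$ under radial projection onto the balls of radius $L$ about the origin.

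\begin{lemma}[Truncation]\label{lem:truncation}
Let $\mu,\nu$ have finite fourth moments, let $L>0$, and set $\kappa=\int_{\|x\|>L}\|x\|^2d\mu+\int_{\|y\|>L}\|y\|^2d\nu$. Then
\[
\big|(\sK-\sT_0)(\mu,\nu)-(\sK-\sT_0)(\mu^L,\nu^L)\big|\lesssim\big(M_2(\mu)+M_2(\nu)\big)\kappa.
\]
\end{lemma}

We choose
\begin{equation}\label{eq:L}
L=N^{\theta/r}\geq1,\qquad\theta=\frac{r-4}{r-2}<1,\qquad\text{so that}\quad L^{2-r}=N^{-\beta}.
\end{equation}
For the populations, the error in Lemma \ref{lem:truncation} is $O(L^{2-r})$. For the empirical measures, it is a product of two sample averages, and separating the diagonal terms bounds its expectation by $O(L^{2-r}+N^{-1})$. The truncated empirical measures are empirical measures of $(\mu^L,\nu^L)\in\cM_r$, so Lemma \ref{lem:radial} controls $\hat\sT_0-\sT_0$ both before and after truncation. It thus suffices to bound $\EE[|\hat\sK-\sK|]$ for $(\mu^L,\nu^L)$. Since $\EE[|Z|]=2\EE[Z_+]-\EE[Z]$, the following two propositions complete the proof. In both, we assume \eqref{eq:standing}, that $d_x\geq4$, and that $(\mu,\nu)\in\cM_r$ are supported in the balls of radius $L$ from \eqref{eq:L}.

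\begin{proposition}[Upward fluctuations]\label{prop:up}
$\EE\big[(\hat\sK-\sK)_+\big]\lesssim\tau_r(N)$.
\end{proposition}

\begin{proposition}[Bias]\label{prop:bias}
$\sK-\EE[\hat\sK]\lesssim N^{-\alpha}+\tau_r(N)$.
\end{proposition}

\noindent(ii) \underline{Population potentials.}
For each $\bA$ with $\|\bA\|_\F\leq8$, fix $\pi_\bA,\varphi_\bA,\psi_\bA$ as in \eqref{eq:dual} for $s_\bA$ and $(\mu,\nu)$. The function $\varphi_\bA$ is convex on $\RR^{d_x}$. There is a point $(x_0,y_0)\in\spt(\pi_\bA)$ with $\|x_0\|^2+\|y_0\|^2\leq2$, and we normalize $\varphi_\bA(x_0)=0$. Then $|\psi_\bA(y_0)|\lesssim1$, and testing \eqref{eq:dual} at $y_0$ and at $x_0$ gives
\begin{equation}\label{eq:lower}
\varphi_\bA(x)\geq-C(1+\|x\|),\qquad\psi_\bA(y)\geq-C(1+\|y\|).
\end{equation}
Let $R(x,y)=1\vee\|x\|\vee\|y\|$. The equality in \eqref{eq:dual} now yields
\begin{equation}\label{eq:envelope}
|\varphi_\bA(x)|+|\psi_\bA(y)|\lesssim R(x,y)^4\qquad\text{on }\spt(\pi_\bA).
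\end{equation}
In particular, the potentials are $O(1)$ in $L^{r/4}$ and $O(L^4)$ in $L^\infty$, with respect to $\mu$ and $\nu$. Define the shells $S_k=\{2^k\leq R<2^{k+1}\}$ for $k\in\NN_0$. For a given $\bA$, their masses $a_k=\pi_\bA(S_k)$ vanish when $2^k>L$, and
\begin{equation}\label{eq:shells}
\sum_k2^{rk}a_k\leq\int R^r d\pi_\bA\leq3.
\end{equation}

\medskip\noindent(iii) \underline{Proof of Proposition \ref{prop:up}.}
The event $E=\{M_2(\hat\mu_n)\vee M_2(\hat\nu_m)\leq2\}$ has $\PP(E^c)\leq2/N$ by Chebyshev's inequality. Since $\sK\geq0$ and $\hat\sK\leq3L^4$, the complement contributes $O(L^4/N)=O(N^{-\beta})$.

Let $\cA$ be a $1/N$-net of the ball $\{\|\bA\|_\F\leq8\}$, contained in that ball, with $\log|\cA|\lesssim\log N$. On $E$, \eqref{eq:var} gives $\hat\sK\leq\max_{\bA\in\cA}\{\hat\sT_\bA-\|\bA\|_\F^2/8\}+C/N$. Moreover, $\hat\sT_\bA\leq\hat\mu_n\varphi_\bA+\hat\nu_m\psi_\bA$ and $\mu\varphi_\bA+\nu\psi_\bA-\|\bA\|_\F^2/8\leq\sK$. Hence, on $E$,
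\[
\hat\sK-\sK\leq\max_{\bA\in\cA}|(\hat\mu_n-\mu)\varphi_\bA|+\max_{\bA\in\cA}|(\hat\nu_m-\nu)\psi_\bA|+\frac CN.
\]
We apply \eqref{eq:talagrand} to both maxima. The second term in \eqref{eq:talagrand} is $O(L^4\log N/N)=O(N^{-\beta})$, because $\theta<1$. It remains to show that both families of potentials have Gaussian width $O(\sqrt N\tau_r(N))$.

If $r\leq8$, then \eqref{eq:envelope} bounds their $L^2$ norms by $CL^{4-r/2}$, so the widths are $O(L^{4-r/2}\sqrt{\log N})$. For $r=8$ this is $O(\sqrt N\tau_8(N))$. For $r<8$ it is $O(N^{4/r-1/2})=O(\sqrt N\tau_r(N))$, again because $\theta<1$.

If $r>8$ and $d_x=4$, we need the widths to be bounded. Call a family $(g_\bA)_{\bA\in\cA}$ in a Hilbert space \emph{$(\Lambda,c)$-regular} if, for each $\bA\in\cA$, we have $\|g_\bA\|\leq\Lambda$ and there is a countable family $\cH_\bA$ of vectors $h$, each with a level $\lev(h)\in\NN_0$, such that:
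\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\sum_{h\in\cH_\bA}\|h\|\leq\Lambda$, and for each $l$ at most $\Lambda32^l$ members of $\cH_\bA$ have level at most $l$;
\item if $J\in\NN_0$ and $\bA'\in\cA$ satisfy $\|\bA'-\bA\|_\F\leq8^{-J}$, then there are $t_h\in[-1,1]$ with
\[
\Big\|g_{\bA'}-g_\bA-\sum\nolimits_{h\in\cH_\bA,\,\lev(h)\leq J}t_hh\Big\|\leq\Lambda2^{-cJ}.
\]
\end{enumerate}

\begin{lemma}[Local structure of potentials]\label{lem:regular}
If $d_x=4$ and $8<r<\infty$, then $(\varphi_\bA)_{\bA\in\cA}\subset L^2(\mu)$ and $(\psi_\bA)_{\bA\in\cA}\subset L^2(\nu)$ are $(\Lambda,c)$-regular, for some $\Lambda,c>0$ that depend only on $r$.
\end{lemma}

\begin{lemma}[Gaussian width]\label{lem:width}
A $(\Lambda,c)$-regular family satisfies $\EE[\max_{\bA\in\cA}|G(g_\bA)|]\leq C$, where $C$ depends only on $\Lambda,c,d_x,d_y$, and not on $|\cA|$.
\end{lemma}

These two lemmas conclude the proof of Proposition \ref{prop:up}.

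\medskip\noindent(iv) \underline{Proof of Proposition \ref{prop:bias}.}
Let $\bA$ be a maximizer in \eqref{eq:var} for $(\mu,\nu)$ with $\|\bA\|_\F\leq4$, and drop it from the notation for $s,\pi,\varphi,\psi$. Then $\sK-\EE[\hat\sK]\leq\sT_\bA-\EE[\hat\sT_\bA]$. Let $\hat\pi$ and $\hat\pi'$ be independent empirical measures of $\pi$, of sizes $n$ and $m$. We realize $\hat\mu_n$ as the first marginal of $\hat\pi$ and $\hat\nu_m$ as the second marginal of $\hat\pi'$. For $w=(x,y)$ and $w'=(x',y')$ in $\spt(\pi)$, define
\[
\sigma(w,w')\coloneqq\varphi(x)+\psi(y')-s(x,y')\geq0.
\]
Any coupling $\gamma$ of $\hat\pi$ and $\hat\pi'$ induces the coupling $(x,y')$ of $\hat\mu_n$ and $\hat\nu_m$, so
\begin{equation}\label{eq:slack}
\hat\mu_n\varphi+\hat\nu_m\psi-\hat\sT_\bA\leq\int\sigma\,d\gamma.
\end{equation}
As $\EE[\hat\mu_n\varphi+\hat\nu_m\psi]=\sT_\bA$, it suffices to construct $\gamma$ with small expected cost.

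Fix integers $1\leq q_k\leq4^k$, to be chosen later. Split $S_k$ into $q_k$ cells, according to which of $q_k$ equal subintervals of $[0,4^{k+1})$ contains $\|y\|^2$. Consider a cell $S\subset S_k$ whose subinterval has left endpoint $b$. For $(x,y)\in S$, the function $\tilde s(\cdot,y)=s(\cdot,y)-b\|\cdot\|^2$ is convex, and its gradient at $x$ is
\[
p=2(\|y\|^2-b)x+\bA y,\qquad\|p\|\lesssim8^k/q_k.
\]
Hence $z=2^{-k}x+q_k8^{-k}p$ lies in a fixed bounded subset of $\RR^{d_x}$. For $w,w'\in S\cap\spt(\pi)$, the equality in \eqref{eq:dual}, convexity, and $4\langle u,v\rangle\leq\|u+v\|^2$ give
\begin{equation}\label{eq:minty}
\begin{split}
\sigma(w,w')\leq\sigma(w,w')+\sigma(w',w)&=\tilde s(x,y)-\tilde s(x',y)+\tilde s(x',y')-\tilde s(x,y')\\
&\leq\langle p-p',x-x'\rangle\leq\frac{16^k}{4q_k}\|z-z'\|^2.
\end{split}
\end{equation}

Within each cell $S$, match the mass $\hat\pi(S)\wedge\hat\pi'(S)$ using a coupling of $\hat\pi(\cdot|S)$ and $\hat\pi'(\cdot|S)$ that is $\sW_2$-optimal for their images under $z$. Conditionally on which cell each sample point falls in, these are empirical measures of $\pi(\cdot|S)$ of sizes $n\hat\pi(S)$ and $m\hat\pi'(S)$. By \eqref{eq:FG} or Theorem \ref{thm:W2}, and the triangle inequality, the conditional expectation of the squared distance between their images is $O\big((n\hat\pi(S))^{-\alpha}+(m\hat\pi'(S))^{-\alpha}\big)$. Multiplying by the matched mass and using Jensen's inequality, the expected cost in $S$ is $O\big(16^kq_k^{-1}\pi(S)^{1-\alpha}N^{-\alpha}\big)$.

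The remaining mass is coupled arbitrarily. Its expected amount in $S$ is $O(\sqrt{\pi(S)/N})$, and $\sigma(w,w')\lesssim R(w)^4+R(w')^4$ by \eqref{eq:envelope}. Summing over the cells of each shell with H\"older's inequality, we arrive at
\begin{equation}\label{eq:twosums}
\sK-\EE[\hat\sK]\lesssim N^{-\alpha}\sum_{2^k\leq L}16^k\Big(\frac{a_k}{q_k}\Big)^{1-\alpha}+N^{-1/2}\sum_{2^k\leq L}16^k\sqrt{q_ka_k}.
\end{equation}

If $r\geq8$, take $q_k=1$. By \eqref{eq:shells} and the Cauchy-Schwarz inequality, the second term is at most $CN^{-1/2}\big(\sum_{2^k\leq L}2^{(8-r)k}\big)^{1/2}\lesssim\tau_r(N)$. The first term equals the second if $\alpha=1/2$. If $\alpha<1/2$, it is $O(N^{-\alpha})$, since $a_k\lesssim2^{-8k}$.

If $r<8$, take $q_k=\lceil2^{\eps k}\rceil$, where $\eps\in(0,1]$ is so small that $\theta(8-r+\eps)\leq8-r$. Using $a_k\lesssim2^{-rk}$, the second term is $O(N^{-1/2}L^{(8-r+\eps)/2})=O(N^{-\beta})$. The first is at most a constant times $N^{-\alpha}\sum_{2^k\leq L}2^{k(4-(r+\eps)(1-\alpha))}$. If $r(1-\alpha)\geq4$, this is $O(N^{-\alpha})$. Otherwise it is $O(N^{-\alpha}L^{4-r(1-\alpha)})=O(N^{-\beta})$, since $L\leq N^{1/r}$. This proves Proposition \ref{prop:bias}, and with it the upper bound.

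\medskip\noindent\textbf{Lower bounds.}
We return to the original dimensions. By symmetry, assume $n=N$. The examples below live in $\RR^d$, which embeds in both spaces. Let $e_1$ be a unit vector.

\medskip\noindent(i) \underline{Arbitrary estimators.}
For $\nu=\delta_0$ and $\mu_t=(1-t)\delta_0+t\delta_{ae_1}$, we have $\GW(\mu_t,\nu)^2=2t(1-t)a^4$. Take first $a=1$ and $t\in\{\frac14,\frac14+\frac1{8\sqrt n}\}$, and then $a=n^{1/r}$ and $t\in\{0,\frac1{2n}\}$. In each case, both pairs belong to $\cM_r$, and the two laws of the sample are within total variation distance $1/2$. The two values of $\GW^2$ differ by order $n^{-1/2}$ in the first case and $n^{4/r-1}$ in the second. Le Cam's two-point method gives the last claim of the theorem.

This also gives the lower bound in \eqref{eq:main} for bounded $N$. It remains to obtain, for large $N$, the term $N^{-2/d}$ when $d\geq5$ and the term $\tau_8(N)$ when $r=8$.

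\medskip\noindent(ii) \underline{The term $N^{-2/d}$.}
This bound is known \cite{ZGMS24,LOW26b}; we include a short proof that covers all $n,m$. Let $\mu=\nu$ be uniform on the unit ball of $\RR^d$, so that $\GW(\mu,\nu)=0$. Let $(X,Y)$ and $(X',Y')$ be independent draws from any coupling of $\hat\mu_n$ and $\nu$, with $\hat\mu_n$ fixed. Set $U=\|Y\|^2-\EE[\|Y\|^2|X]$ and $V=Y-\EE[Y|X]$. Bounding a second moment from below by the conditional variance given $(X,X',Y')$, we get
\[
\EE\big[(\|X-X'\|^2-\|Y-Y'\|^2)^2\big]\geq\EE\big[(U-2\langle V,Y'\rangle)^2\big]\geq\frac4{d+2}\EE[\|V\|^2].
\]
Since $\EE[Y|X]$ takes at most $n$ values, $\PP(\|V\|\leq t)\leq nt^d$. Hence $\GW(\hat\mu_n,\nu)^2\gtrsim n^{-2/d}$ surely, which settles the case $m=\infty$.

For finite $m$, apply Proposition \ref{prop:up} conditionally on $\hat\mu_n$, with $r=8$, populations $(\hat\mu_n,\nu)$, and sample sizes $(\infty,m)$. This gives $\EE[\sK(\hat\mu_n,\hat\nu_m)]\leq\EE[\sK(\hat\mu_n,\nu)]+C\tau_8(m)$. By Lemma \ref{lem:radial},
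\[
\EE\big[\GW(\hat\mu_n,\hat\nu_m)^2\big]\geq\EE\big[\GW(\hat\mu_n,\nu)^2\big]-C\tau_8(N)\gtrsim N^{-2/d}
\]
for $d\geq5$ and large $N$.

\medskip\noindent(iii) \underline{The logarithm at $r=8$.}
Let $k_0=\lfloor\frac19\log_2n\rfloor\geq1$. Let $\mu=\nu$ split the mass $p_k=2^{-8k}/k_0$ evenly between $\pm2^ke_1$, for $k=1,\ldots,k_0$, and put the rest at the origin. Then $\mu$ is centered, $M_8(\mu)=1$, and $np_k\geq1$. Let $\hat p_k$ and $\hat p_k'$ be the masses that $\hat\mu_n$ and $\hat\nu_m$ give to $\{\pm2^ke_1\}$.

For any coupling $\pi$ of two measures $\mu',\nu'$, the Cauchy-Schwarz inequality gives $\|\Gamma_\pi\|_\F^2=\iint\langle x,x'\rangle\langle y,y'\rangle\,d\pi\,d\pi\leq\|\Sigma_{\mu'}\|_\F\|\Sigma_{\nu'}\|_\F$. Therefore
\[
\hat\sP-4\hat\sK\geq2\inf_{\pi\in\Pi(\hat\mu_n,\hat\nu_m)}\int\big(\|x\|^2-\|y\|^2\big)^2d\pi\geq\frac9{16}\sum_{k=1}^{k_0}16^k|\hat p_k-\hat p_k'|.
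\]
The last step uses that $(\|x\|^2-\|y\|^2)^2\geq\frac9{32}\sum_k16^k|\one_{\{\|x\|=2^k\}}-\one_{\{\|y\|=2^k\}}|$ on the supports. By Jensen's inequality, $\EE[|\hat p_k-\hat p'_k|]\geq\EE[|\hat p_k-p_k|]$. Since $1/n\leq p_k\leq1/2$, comparing the second and fourth moments of the binomial shows that the latter is at least $c\sqrt{p_k/n}$. With Lemma \ref{lem:radial}, we conclude that $\EE[\hat\GW^2]\geq c\sqrt{k_0/n}-Cn^{-1/2}$. As $\GW(\mu,\nu)=0$, this proves the claim for large $n$.\qed

\section{Outlook and Concluding Remarks}\label{sec:outlook}

Theorem \ref{thm:GW} determines the worst-case error of the empirical quadratic GW distance, up to constants, for all dimensions, sample sizes, and moment orders $r>4$. It does not determine the minimax risk over all estimators in two regimes. For $d\geq5$ and $r>4d/(d-2)$, that risk lies between the order $(N\log N)^{-2/d}$ from \cite{KW25,KW26} and $N^{-2/d}$. For $d\leq4$ and $r=8$, it lies between $N^{-1/2}$ and $\sqrt{\log N/N}$. In both regimes, a better upper bound would require an estimator other than the plug-in.

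It is also natural to ask whether the critical logarithm in \cite{LOW26b} can be removed for other exponents $(p,q)$ with $p\geq2$. Lemma \ref{lem:width} relies on the costs $s_\bA$ forming a finite-dimensional family, which fails for general exponents, so we leave this question open.

\appendix

\section{Proofs of Lemmas for Theorem \ref{thm:W2}}\label{app:A}

\subsection{Proof of Lemma \ref{lem:moreau}}
Let $\Phi(z)=\min_\xi\{\varphi(\xi)+\frac12\|z-\xi\|^2\}$ be the Moreau envelope of $\varphi$. We use the following standard facts \cite{Mor65}. Each $z$ can be written uniquely as $z=\xi+\eta$ with $\eta\in\partial\varphi(\xi)$. The envelope is differentiable, with $\Phi(z)=\varphi(\xi)+\frac12\|\eta\|^2$ and $\nabla\Phi(z)=\eta$. By monotonicity of $\partial\varphi$, the map $2\nabla\Phi-\mathrm{id}:\xi+\eta\mapsto\eta-\xi$ is 1-Lipschitz. The same facts hold for the envelope $\Phi_0$ of $\varphi_0$, so $f=\Phi-\Phi_0$ is 1-smooth.

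Now let $z=x+p=\xi+\eta$ with $p\in\partial\varphi_0(x)$, and set $g=\nabla f(z)=\eta-p=x-\xi$. Then $\varphi(\xi)-\varphi_0(x)=f(z)+\frac12\|p\|^2-\frac12\|\eta\|^2$. Since $\varphi(x)\geq\varphi(\xi)+\langle\eta,g\rangle$, we get
\[
\varphi(x)-\varphi_0(x)\geq f(z)+\tfrac12\|p\|^2-\tfrac12\|\eta\|^2+\langle\eta,g\rangle=f(z)+\tfrac12\|g\|^2.
\]
Since $\varphi^*(p)\geq\langle p,\xi\rangle-\varphi(\xi)$ and $\varphi_0^*(p)=\langle p,x\rangle-\varphi_0(x)$, we also get
\[
\varphi^*(p)-\varphi_0^*(p)\geq-f(z)-\tfrac12\|p\|^2+\tfrac12\|\eta\|^2-\langle p,g\rangle=-f(z)+\tfrac12\|g\|^2.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:dyadic}}
Write $|Q|=\ell_Q^4$ for the volume of $Q$. Call a dyadic cube $S$ \emph{porous} if some child $S'$ has $\rho(S')<\rho(S)/32$, which is half of its proportional share.

\medskip\noindent\underline{Packing.} Let $H(Q)=\ell_Q^2\sqrt{\rho(Q)}$. If $\rho(Q)>0$, then
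\[
H(Q)-\sum_{Q'\prec Q}H(Q')=\frac{H(Q)}2\sum_{Q'\prec Q}\bigg(\sqrt{\frac{\rho(Q')}{\rho(Q)}}-\frac14\bigg)^2.
\]
This is nonnegative, and it is at least $cH(Q)$ when $Q$ is porous. Summing over generations, the left-hand sides telescope, and we obtain
\begin{equation}\label{eq:packing}
\sum_{S\text{ porous}}H(S)\lesssim\sqrt{\rho(Q_0)}.
\end{equation}

\noindent\underline{Definition of $b_Q$.} Set $b_Q=0$ if $\rho(Q)=0$. Otherwise, let $\cS(Q)$ be the family of maximal porous cubes contained in $Q$, possibly $Q$ itself, and set
\[
D_Q=\sum_{S\in\cS(Q)}\frac{|S|}{|Q|}\ell_S\leq\ell_Q,\qquad b_Q=C_0\ell_QD_Q,
\]
for a sufficiently large universal constant $C_0$. Suppose that $S\subset Q$ lies $t$ generations below $Q$ and that none of its strict ancestors within $Q$ is porous. Then
\begin{equation}\label{eq:density}
\rho(S)\geq32^{-t}\rho(Q),\qquad\text{that is,}\qquad\frac{|S|}{|Q|}\leq2^t\frac{\rho(S)}{\rho(Q)}.
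\end{equation}
For $S\in\cS(Q)$, this yields
\[
\ell_Q\frac{|S|}{|Q|}\ell_S\sqrt{\rho(Q)}\leq2^t\,16^{-t}\,32^{t/2}H(S)=2^{-t/2}H(S).
\]
Each $S$ has at most one ancestor $t$ generations above it, so \eqref{eq:summable} follows from \eqref{eq:packing}.

\medskip\noindent\underline{Increments.} Descend from $Q\in\cQ_j$, stopping at the first porous cube or at generation $J$, whichever comes first. The stopping cubes $S$ partition $Q$ and satisfy \eqref{eq:density} with $t\leq J-j$. Each of them belongs to $\cS(Q)$ or to $\cQ_J$. Since $S$ has diameter $2\ell_S$ and $\nabla f$ is 1-Lipschitz, $\|\nabla f\|\leq2\ell_S+g_S$ on $S$. Therefore
\[
\frac1{|Q|}\int_Q\|\nabla f(z)\|\,dz\leq2D_Q+2^{1-J}+\bigg(\sum_S\frac{|S|}{|Q|}g_S^2\bigg)^{1/2}\leq2D_Q+2^{1-J}+2^{(J-j)/2}g_Q.
\]
By the $L^1$ Poincar\'e inequality on $Q$, the increment $|f_{Q'}-f_Q|$ is at most $C\ell_Q$ times the left-hand side. This is \eqref{eq:increment}.\qed

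\section{Proofs of Lemmas for Theorem \ref{thm:GW}}\label{app:B}

\subsection{Proof of Lemma \ref{lem:radial}}
We may assume $r<\infty$. Let $F_1(s)=\mu(\|x\|^2>s)$ and $F_2(t)=\nu(\|y\|^2>t)$, with empirical versions $\hat F_1,\hat F_2$. Set $\omega(u)=u\wedge\sqrt{u/N}$, so that $\EE[|\hat F_i-F_i|]\leq2\omega(F_i)$ pointwise. We first claim that
\begin{equation}\label{eq:tail}
\int_0^\infty s\,\omega(F_i(s))\,ds\lesssim\tau_r(N).
\end{equation}
Let $s_0=N^{2/r}$. The range $s\leq1$ contributes $O(N^{-1/2})$. The range $s\geq s_0$ contributes $O(N^{4/r-1})$, because $F_i(s)\leq s^{-r/2}$. By the Cauchy-Schwarz inequality, the remaining range contributes at most
\[
N^{-1/2}\bigg(\int_0^\infty s^{r/2-1}F_i(s)\,ds\bigg)^{1/2}\bigg(\int_1^{s_0}s^{3-r/2}ds\bigg)^{1/2}\lesssim\tau_r(N).
\]

Since $M_4(\mu)=\int2sF_1(s)\,ds$, the bound \eqref{eq:tail} controls the fourth moments in $\sP$. The other terms of $\sP$ are quadratic in $M_2$ and $\Sigma$, whose empirical errors are $O(N^{-1/2})$ in $L^2$. They therefore contribute $O(N^{-1/2})$.

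The comonotone coupling of the norms is optimal for $\sT_0$, and so $\sT_0=\int_0^\infty\!\int_0^\infty F_1(s)\wedge F_2(t)\,ds\,dt$. Fix $s\geq t$ and omit the arguments. Replacing $\hat F_1$ by $F_1$ in $\hat F_1\wedge\hat F_2$ costs at most $2\omega(F_1)$ in expectation. If $F_2\leq2F_1$, then replacing $\hat F_2$ by $F_2$ costs at most $2\omega(F_2)\leq4\omega(F_1)$. If $F_2>2F_1$, it costs at most
\[
F_1\,\PP(\hat F_2<F_2/2)\leq F_1\big(1\wedge2(NF_2)^{-1/2}\big)\leq2\omega(F_1).
\]
Thus the region $s\geq t$ contributes $O\big(\int s\,\omega(F_1(s))\,ds\big)$ to $\EE[|\hat\sT_0-\sT_0|]$. The region $s<t$ is symmetric, and \eqref{eq:tail} applies to both.

Finally, if $\mu,\nu$ are centered, then the sample means are $O(N^{-1/2})$ in $L^4$, and the empirical third moments are $O(1)$ in $L^{4/3}$. The last claim follows from \eqref{eq:decomp} and H\"older's inequality.\qed

\subsection{Proof of Lemma \ref{lem:truncation}}
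Let $u=\mu(\|x\|>L)\vee\nu(\|y\|>L)$. Write $\mu=\mu_-+\mu_+$, where $\mu_+$ is the part of mass $u$ with the largest norms; the mass on a sphere is split if necessary. Write $\nu=\nu_-+\nu_+$ likewise. Then $\mu_-,\nu_-$ are carried by the balls of radius $L$, and
\begin{equation}\label{eq:outer}
M_2(\mu_+)+M_2(\nu_+)\leq\kappa+2L^2u\leq3\kappa.
\end{equation}
We claim that, for every $\bA$,
\begin{equation}\label{eq:split}
\big|\sT_\bA(\mu,\nu)-\sT_\bA(\mu_-,\nu_-)-\sT_0(\mu_+,\nu_+)\big|\leq8\|\bA\|_\F\,\kappa.
\end{equation}
By \eqref{eq:outer}, $|\sT_\bA-\sT_0|(\mu_+,\nu_+)\leq\frac32\|\bA\|_\F\kappa$. Also, $\sT_\bA(\mu,\nu)\geq\sT_\bA(\mu_-,\nu_-)+\sT_\bA(\mu_+,\nu_+)$, by adding couplings.

For the reverse direction, split any $\pi\in\Pi(\mu,\nu)$ into the four parts $d\pi_{\pm\pm}=\frac{d\mu_\pm}{d\mu}(x)\frac{d\nu_\pm}{d\nu}(y)\,d\pi$. The parts $\pi_{+-}$ and $\pi_{-+}$ have equal mass. Couple them arbitrarily, and replace each pair $(x,y)\sim\pi_{+-}$, $(x',y')\sim\pi_{-+}$ by $(x,y')$, $(x',y)$. The result is the sum of a coupling of $(\mu_-,\nu_-)$ and a coupling of $(\mu_+,\nu_+)$. Since $\|x\|\geq\|x'\|$ and $\|y'\|\geq\|y\|$, the exchange does not decrease the quartic part of $s_\bA$. It changes the bilinear part by at most
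\[
|(x-x')^\intercal\bA(y-y')|\leq2\|\bA\|_\F\big(\|x\|^2+\|y'\|^2\big),
\]
whose integral is at most $6\|\bA\|_\F\kappa$ by \eqref{eq:outer}. This proves \eqref{eq:split}.

Subtracting the case $\bA=0$ of \eqref{eq:split} gives $|(\sT_\bA-\sT_0)(\mu,\nu)-(\sT_\bA-\sT_0)(\mu_-,\nu_-)|\leq8\|\bA\|_\F\kappa$. The same argument applies to $\mu^L=\mu_-+\mu_+^L$ and $\nu^L=\nu_-+\nu_+^L$, with the same $\kappa$. Hence the values of $\sT_\bA-\sT_0$ at $(\mu,\nu)$ and at $(\mu^L,\nu^L)$ differ by at most $16\|\bA\|_\F\kappa$. For both pairs, the maximum in \eqref{eq:var} is attained in $\{\|\bA\|_\F\leq2M_2(\mu)+2M_2(\nu)\}$, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:regular}}
The potentials are $O(1)$ in $L^2$ by \eqref{eq:envelope}, since $r>8$. Fix $\bA\in\cA$ and write $\pi=\pi_\bA$ and $a_k=\pi(S_k)$. We work in $L^2(\pi)$ and pass to the marginals at the end.

\medskip\noindent\underline{The family $\cH_\bA$.}
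Let $p=\nabla_xs_\bA(x,y)=2\|y\|^2x+\bA y$ and $z_k=2^{-k}x+8^{-k}p$. On $S_k$, the variable $z_k$ takes values in a fixed cube of $\RR^4$, which now plays the role of $Q_0$. Let $\rho_k$ be the image of $\pi|_{S_k}$ under $z_k$, and let $b_{k,Q}$ be the numbers that Lemma \ref{lem:dyadic} assigns to $\rho_k$. For a constant $C_1$ chosen below, consider the functions
\[
C_116^k\one_{S_k}\ \text{ (of level $k$)},\qquad16^kb_{k,Q}\one_{S_k}\one_{Q'}(z_k),\ \ Q'\prec Q\in\cQ_j\ \text{ (of level $k\vee(j+1)$)}.
\]
At most $C32^l$ of them have level at most $l$. By \eqref{eq:summable} and \eqref{eq:shells}, their $L^2(\pi)$ norms sum to $O\big(\sum_k16^k\sqrt{a_k}\big)=O(1)$. Since $b_{k,Q}\lesssim\ell_Q^2$, any combination of them with coefficients in $[-1,1]$ is bounded pointwise by $CR^4$.

\medskip\noindent\underline{Near optimality.}
Let $\delta=\|\bA'-\bA\|_\F\leq8^{-J}$, and set $\varphi=\varphi_{\bA'}+\frac\delta2\|x\|^2$ and $\psi=\psi_{\bA'}+\frac\delta2\|y\|^2$. Then $\varphi$ is convex, and $\varphi(x)+\psi(y)\geq s_\bA(x,y)$ for all $x\in\RR^4$ and $y\in\spt(\nu)$. Define $u=\varphi-\varphi_\bA$, $v=\psi-\psi_\bA$, and $e=u+v$. On $\spt(\pi)$ we have $e\geq0$, and
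\[
\int e\,d\pi\leq\sT_{\bA'}-\sT_\bA+\delta\leq2\delta.
\]
By \eqref{eq:lower} and \eqref{eq:envelope}, both $u$ and $v$ are at least $-CR^4$ on $\spt(\pi)$. Consequently $|u|\leq e+CR^4$ there.

Let $(x,y)\in\spt(\pi)$. The convex function $s_\bA(\cdot,y)-\psi_\bA(y)$ touches $\varphi_\bA$ from below at $x$. Hence $p\in\partial\varphi_\bA(x)$, and $\psi_\bA(y)=s_\bA(x,y)-\langle p,x\rangle+\varphi_\bA^*(p)$. By convexity of $s_\bA(\cdot,y)$, we also have
\[
\psi(y)\geq\sup_{x'}\{s_\bA(x',y)-\varphi(x')\}\geq s_\bA(x,y)-\langle p,x\rangle+\varphi^*(p).
\]
Thus $v\geq\varphi^*(p)-\varphi_\bA^*(p)$. Apply Lemma \ref{lem:moreau} to $16^{-k}\varphi_\bA(2^k\cdot)$ and $16^{-k}\varphi(2^k\cdot)$, whose conjugates are $16^{-k}\varphi_\bA^*(8^k\cdot)$ and $16^{-k}\varphi^*(8^k\cdot)$. We obtain a 1-smooth $f_k$ such that $u-16^kf_k(z_k)$ and $v+16^kf_k(z_k)$ are both at least $\frac1216^k\|\nabla f_k(z_k)\|^2$. As their sum is $e$,
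\begin{equation}\label{eq:sandwich}
|u-16^kf_k(z_k)|\leq e\ \text{ on }\spt(\pi),\qquad16^k\|\nabla f_k\|^2_{L^2(\rho_k)}\leq2\delta.
\end{equation}

\noindent\underline{Approximation.}
Expand $f_k$ as its average $c_k$ over the cube, plus its dyadic increments down to generation $J$, plus the remainder in \eqref{eq:fine}. Clip each increment to $[-b_{k,Q},b_{k,Q}]$. This produces a function
\[
\zeta_k=\sum_{j<J}\sum_{Q\in\cQ_j}\sum_{Q'\prec Q}t_{k,Q'}b_{k,Q}\one_{Q'},\qquad|t_{k,Q'}|\leq1,\qquad|\zeta_k|\leq C.
\]
By \eqref{eq:fine}, \eqref{eq:increment}, and the Cauchy-Schwarz inequality,
\[
\|f_k-c_k-\zeta_k\|_{L^1(\rho_k)}\lesssim2^{-J}a_k+2^{J/2}\sqrt{a_k}\,\|\nabla f_k\|_{L^2(\rho_k)}.
\]
Combining this with \eqref{eq:sandwich} and $\delta\leq8^{-J}$ yields
\begin{equation}\label{eq:shellerror}
\int_{S_k}\big|u-16^k\big(c_k+\zeta_k(z_k)\big)\big|\,d\pi\lesssim\int_{S_k}e\,d\pi+2^{-J}\big(16^ka_k+4^k\sqrt{a_k}\big).
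\end{equation}
Since $|u|\leq e+C16^k$ on $S_k\cap\spt(\pi)$ and $|\zeta_k|\leq C$, a large enough constant $C_1$ satisfies
\[
16^k(|c_k|-C_1)_+\leq\big|u-16^k\big(c_k+\zeta_k(z_k)\big)\big|+e\qquad\text{on }S_k\cap\spt(\pi).
\]
We may therefore clip $c_k$ to $[-C_1,C_1]$ without affecting \eqref{eq:shellerror}. After doing so, $U=\sum_{k\leq J}16^k\big(c_k+\zeta_k(z_k)\big)\one_{S_k}$ is a combination of the functions of level at most $J$, with coefficients in $[-1,1]$.

Sum \eqref{eq:shellerror} over $k\leq J$. The other shells contribute at most $\|u\|_{L^2(\mu)}\pi(R\geq2^J)^{1/2}\lesssim2^{-J}$. Hence $\|u-U\|_{L^1(\pi)}\lesssim2^{-J}$. Since $v+U=e-(u-U)$, the same bound holds for $v+U$. Both functions are $O(1)$ in $L^{r/4}(\pi)$, and $r/4>2$. By interpolation, there is $c=c(r)\in(0,1)$ such that
\[
\|\varphi_{\bA'}-\varphi_\bA-U\|_{L^2(\pi)}+\|\psi_{\bA'}-\psi_\bA+U\|_{L^2(\pi)}\lesssim2^{-cJ},
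\]
where we also used that the terms $\frac\delta2\|x\|^2$ and $\frac\delta2\|y\|^2$ have norm $O(8^{-J})$.

Finally, conditional expectation given $x$ is a contraction from $L^2(\pi)$ to $L^2(\mu)$ that fixes $\varphi_{\bA'}-\varphi_\bA$. Applying it to the functions above gives the required family $\cH_\bA$ for $(\varphi_\bA)$. Conditioning on $y$ does the same for $(\psi_\bA)$.\qed

\subsection{Proof of Lemma \ref{lem:width}}
Here constants may depend on $\Lambda,c,d_x,d_y$. We use that if $E$ is a finite-dimensional subspace, then the supremum of $|G|$ over the ball of radius $t$ in $E$ has expectation at most $t\sqrt{\dim E}$.

\medskip\noindent\underline{A common scale decomposition.}
For $i\in\NN_0$, let $\eps_i=2^{-c2^i}$, and let $\cA_i\subset\cA$ be an $8^{-2^i}$-net of $\cA$ with $|\cA_i|\lesssim8^{d_xd_y2^i}$. Starting from $V_{-1}=\{0\}$, let $V_i$ be spanned by $V_{i-1}$, the vectors $g_\bA$, and the members of $\cH_\bA$ of level at most $2^i$, for $\bA\in\cA_i$. By (a), $\dim V_i\lesssim2^{a2^i}$ with $a=3d_xd_y+5$. By (b), every $g_\bA$ is within $\Lambda\eps_i$ of $V_i$.

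Let $P_i$ be the orthogonal projection onto $V_i$, and let $\Delta_i=P_{i+1}-P_i$, which is also an orthogonal projection. Then
\[
g_\bA=P_0g_\bA+\sum_{i\geq0}\Delta_ig_\bA,\qquad\|\Delta_ig_\bA\|\leq\Lambda\eps_i,\qquad\operatorname{rank}\Delta_i\lesssim4^{a2^i}.
\]

\noindent\underline{Local widths.}
Set $j_i=c2^i/5$ and $J_i=\lceil(1+a/c)2^i\rceil$. Partition $\cA$ into a family $\cB_i$ of sets of diameter at most $8^{-J_i}$, with $\log|\cB_i|\lesssim2^i$. For $B\in\cB_i$, let $W_{i,B}=\max_{\bA'\in B}|G(\Delta_ig_{\bA'})|$. We claim that, for \emph{every} $\bA\in B$,
\begin{equation}\label{eq:local}
\EE[W_{i,B}]\leq C\sqrt{\eps_i}+\sum_{h\in\cH_\bA,\ j_i<\lev(h)\leq J_i}\|h\|.
\end{equation}
Let $E$ be spanned by $\Delta_ig_\bA$ and the vectors $\Delta_ih$ with $h\in\cH_\bA$ and $\lev(h)\leq j_i$. By (a), $\dim E\leq1+\Lambda/\eps_i$. Let $P_E$ be the projection onto $E$. By (b) with $J=J_i$, each $\bA'\in B$ satisfies
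\[
\Delta_ig_{\bA'}=P_E\Delta_ig_{\bA'}+\sum_{j_i<\lev(h)\leq J_i}t_h(I-P_E)\Delta_ih+(I-P_E)\Delta_i\eta,
\]
with $|t_h|\leq1$ and $\|\eta\|\leq\Lambda2^{-cJ_i}$. The first term lies in the ball of radius $\Lambda\eps_i$ in $E$, so it contributes $O(\sqrt{\eps_i})$ to $\EE[W_{i,B}]$. The second contributes at most $\sum_h\EE[|G((I-P_E)\Delta_ih)|]\leq\sum_h\|h\|$. The third lies in the range of $\Delta_i$, and contributes $O(2^{-cJ_i}2^{a2^i})=O(\eps_i)$. This proves \eqref{eq:local}.

\medskip\noindent\underline{Summation.}
Let $B_i(\bA)$ be the member of $\cB_i$ that contains $\bA$. Each level belongs to $(j_i,J_i]$ for only $O(1)$ values of $i$. Using \eqref{eq:local} with the same $\bA$ for all $i$, and then (a), we get $\sum_i\EE[W_{i,B_i(\bA)}]\lesssim1$ uniformly in $\bA$. By Gaussian concentration, $W_{i,B}-\EE[W_{i,B}]$ is sub-Gaussian with variance proxy $\Lambda^2\eps_i^2$. Therefore
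\[
\EE\Big[\max_{\bA\in\cA}|G(g_\bA)|\Big]\leq\Lambda\sqrt{\dim V_0}+\max_{\bA\in\cA}\sum_i\EE[W_{i,B_i(\bA)}]+\sum_i\EE\Big[\max_{B\in\cB_i}\big|W_{i,B}-\EE[W_{i,B}]\big|\Big].
\]
The last sum is $O\big(\sum_i\eps_i2^{i/2}\big)=O(1)$, which concludes the proof.\qed

\end{document}
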